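\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\PM}{\mathsf{P}}
\newcommand{\QM}{\mathsf{Q}}
\newcommand{\dK}{d_{\mathrm{K}}}
\newcommand{\eqdef}{\coloneqq}
\newcommand{\as}{\quad\text{a.s.}}
\newcommand{\cto}{\xrightarrow{\;\PM\mid\cC_n\;}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\begin{center}
	\Large \textsc{A Short Proof of the Conditional Consistency\\ of the Bootstrap}

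	\bigskip
	\normalsize Claude. Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{quote}
{\footnotesize \noindent\textsc{Abstract.} This note gives a short proof of Kojevnikov's finite-sample bound on the conditional coverage error of bootstrap quantiles, and of the consistency theorem that rests on it. The hypotheses and constants are unchanged. The argument consists of one pointwise inequality for the bootstrap $p$-value and a change of sign. It uses no bracketing by auxiliary quantiles and no case distinctions. As complements, we show that the sufficient conditions for consistency are also necessary and that the bound is attained.

\bigskip

\noindent \textsc{Keywords.} Bootstrap consistency; Bootstrap $p$-value; Conditional coverage; Kolmogorov distance; Ky Fan distance.\par}
\end{quote}

\section{Introduction}
\label{sec:intro}

When all observations are exposed to the same shock, the natural target of a resampling scheme is the law of a statistic given that shock. \citet{Kojevnikov:26} develops a theory for this target that needs neither a limit distribution nor any relation between the shocks at different sample sizes. Its main result consists of the two theorems of Section 3.2 of that paper. The first bounds the conditional coverage error of every bootstrap quantile by $a_n+\Delta_n+2\kappa_n$. Here $a_n$ is the largest atom of a comparison law, while $\Delta_n$ and $\kappa_n$ measure how far the sampling law and the bootstrap law are from it. The second deduces consistency from this bound. We prove both theorems in full generality.

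The obstacle is that the critical value and the statistic depend on the same data. The usual remedy is to bracket the critical value between two quantiles that do not depend on the data. This is the method of \citet[Lemma A.1]{Romano/Shaikh:12}, \citet{Chernozhukov/Chetverikov/Kato:13}, and \citet{Kojevnikov:26}. A related bound in terms of the L\'evy concentration function is given by \citet[Lemma 1]{Deng/Zhang:17}.

A second line of work studies the bootstrap cdf evaluated at the statistic, i.e., the bootstrap $p$-value, and shows that it is nearly uniform. This is the idea behind the prepivoting of \citet{Beran:87}, and \citet{Cavaliere/Georgiev:20} use it for random limit laws. The closest finite-sample result is Proposition 1 of \citet{Paul/Kuchibhotla:26}, which allows atoms but has no conditioning and no separate comparison law; see also \citet{Huang:26} for randomized ranks.

We take the $p$-value from this second line, but need only half of its near-uniformity. If the $p$-value is computed from an \emph{open} half-line, then the probability that it is small can be bounded from above in one step. That upper bound applies to the coverage event and, after a change of sign, to its complement, which proves the two-sided theorem. The ingredients are classical, and the contribution is this arrangement of them. Remark \ref{rem:comparison} lists the steps of the earlier arguments that it removes.

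Section \ref{sec:coverage} contains the two theorems and their complete proofs. Section \ref{sec:sharpness}, which is not needed for them, gives a converse and an example of equality.

\subsection*{Preliminaries}
All random variables are real-valued and defined on $(\Omega,\cH,\PM)$. For a random variable $X$ and a sub-$\sigma$-algebra $\cF\subset\cH$, we denote by $\QM_X^{\cF}$ a regular conditional distribution of $X$ given $\cF$. If $B\in\cF\otimes\mathcal{B}(\R)$ has sections $B_\omega\eqdef\{x:(\omega,x)\in B\}$, then
\begin{equation}
	\label{eq:disintegration}
	\PM\big((\cdot,X)\in B\mid\cF\big)(\omega)=\QM_X^{\cF}(\omega,B_\omega)\quad\text{for almost every }\omega.
\end{equation}
This holds for rectangles by definition and extends by the $\pi$--$\lambda$ theorem \citep[see also][Theorem 8.5]{Kallenberg:21}. We usually suppress $\omega$. Thus, for the cdf $F$ of a probability kernel, $F(X)$ stands for $\omega\mapsto F(\omega,X(\omega))$, and $F(X-)$ is the corresponding left limit. Both are random variables, since $F(x)$ and $F(x-)$ are jointly measurable by one-sided continuity.

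The Kolmogorov distance between two cdfs is $\dK(F,G)\eqdef\sup_x|F(x)-G(x)|$. By taking monotone limits and complements, it equals the supremum of the absolute difference between the two laws over all half-lines, open or closed, in either direction. Hence, it also bounds $|F(x-)-G(x-)|$, and it is unchanged when both laws are reflected about the origin.

The essential supremum of a family of random variables is the a.s.\ smallest random variable that dominates each member a.s. Given sub-$\sigma$-algebras $\{\cC_n\}$, the notation $Y_n\cto0$ a.s.\ means that $\PM(|Y_n|>\epsilon\mid\cC_n)\to0$ a.s.\ for every $\epsilon>0$.

\section{Conditional Coverage}
\label{sec:coverage}

\subsection{Setup}
\label{sec:setup}

For each $n\ge1$, let $\cC_n\subset\cG_n$ be sub-$\sigma$-algebras of $\cH$, and let $T_n$, $T_n^*$, and $S_n$ be random variables. In the bootstrap application, $\cC_n$ is generated by the shock and $\cG_n$ by the shock and the data, $T_n$ is the statistic, $T_n^*$ is its resampled version, and $S_n$ is the comparison. None of this structure is used below.

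Let $F_n$, $F_n'$, and $F_n^*$ be the cdfs of $\QM_{T_n}^{\cC_n}$, $\QM_{S_n}^{\cC_n}$, and $\QM_{T_n^*}^{\cG_n}$, respectively. The bootstrap quantile at level $\alpha\in(0,1)$ is $c_n^*(\alpha)\eqdef\inf\{x:F_n^*(x)\ge\alpha\}$, and the coverage error is
\[
	e_n\eqdef\esssup_{\alpha\in(0,1)}\big|\PM(T_n\le c_n^*(\alpha)\mid\cC_n)-\alpha\big|.
\]
It will be bounded in terms of
\begin{align*}
	\Delta_n&\eqdef\dK(F_n,F_n'), & a_n&\eqdef\sup_{x\in\R}\big(F_n'(x)-F_n'(x-)\big),\\
	\Delta_n^*&\eqdef\dK(F_n^*,F_n'), & \kappa_n&\eqdef\inf\big\{\epsilon>0:\QM_{\Delta_n^*}^{\cC_n}((\epsilon,\infty))\le\epsilon\big\}.
\end{align*}
The variables $\Delta_n$, $a_n$, and the conditional Ky Fan distance $\kappa_n$ are $\cC_n$-measurable.\footnote{
	The supremum defining $\dK$ can be restricted to $\Q$, and $a_n=\inf_{k\ge1}\sup_{q\in\Q}(F_n'(q+1/k)-F_n'(q))$. Also, $\{\kappa_n\le t\}=\{\QM_{\Delta_n^*}^{\cC_n}((t,\infty))\le t\}$ for $t\ge0$, and $\{c_n^*(\alpha)\le x\}=\{F_n^*(x)\ge\alpha\}$.
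}
By right-continuity, the inequality defining $\kappa_n$ holds at $\epsilon=\kappa_n$, so that \eqref{eq:disintegration} gives
\begin{equation}
	\label{eq:kyfan}
	\PM(\Delta_n^*>\kappa_n\mid\cC_n)\le\kappa_n\as
\end{equation}

\subsection{Consistency}
\label{sec:consistency}

We start from the textbook fact that an exact $p$-value is valid \citep[see, e.g.,][Section 3.3]{Lehmann/Romano:05}.

\begin{lemma}
\label{lemma:pvalue}
If $u\ge0$ is $\cC_n$-measurable, then $\PM(F_n(T_n)\le u\mid\cC_n)\le u$ a.s.
\end{lemma}

\begin{proof}
For each $\omega$, the set $\{x:F_n(x)\le u\}$ is empty or is the union of a nondecreasing sequence of half-lines $(-\infty,x_k]$ with $F_n(x_k)\le u$. Its mass under $\QM_{T_n}^{\cC_n}$ is therefore at most $u$, and \eqref{eq:disintegration} applies.
\end{proof}

\begin{theorem}[\citealp{Kojevnikov:26}]
\label{thm:bound}
The bound $e_n\le a_n+\Delta_n+2\kappa_n$ holds a.s.\ for each $n\ge1$.
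\end{theorem}

\begin{proof}
Drop the index $n$, fix $\alpha\in(0,1)$, and let $b\eqdef a+\Delta+2\kappa$. At every $\omega$,
\[
	F(T)\le F'(T)+\Delta\le F'(T-)+a+\Delta\le F^*(T-)+\Delta^*+a+\Delta.
\]
Thus, $F^*(T-)\le\alpha$ forces $F(T)\le\alpha+\kappa+a+\Delta$ or $\Delta^*>\kappa$. By Lemma \ref{lemma:pvalue} and \eqref{eq:kyfan},
\begin{equation}
	\label{eq:left}
	\PM(F^*(T-)\le\alpha\mid\cC)\le\alpha+b\as
\end{equation}
Changing the signs of $T$, $T^*$, and $S$ leaves $b$ unchanged and turns $F^*(T-)$ into $1-F^*(T)$. For these variables, \eqref{eq:left} at level $1-\alpha$ reads
\begin{equation}
	\label{eq:right}
	\PM(F^*(T)\ge\alpha\mid\cC)\le1-\alpha+b\as
\end{equation}
Since $F^*<\alpha$ to the left of $c^*(\alpha)$ and $F^*\ge\alpha$ to the right of it, the event in \eqref{eq:left} contains $\{T\le c^*(\alpha)\}$, and the event in \eqref{eq:right} contains $\{T>c^*(\alpha)\}$. Hence, $|\PM(T\le c^*(\alpha)\mid\cC)-\alpha|\le b$ a.s.\ for each $\alpha$, that is, $e\le b$ a.s.
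\end{proof}

\begin{theorem}[\citealp{Kojevnikov:26}]
\label{thm:consistency}
Assume that $a_n\to0$, $\Delta_n\to0$, and $\Delta_n^*\cto0$ a.s. Then
\[
	\dK(F_n^*,F_n)\cto0\quad\text{and}\quad e_n\to0\as
\]
\end{theorem}

\begin{proof}
Fix $\epsilon>0$. By the triangle inequality and the $\cC_n$-measurability of $\Delta_n$,
\[
	\PM(\dK(F_n^*,F_n)>2\epsilon\mid\cC_n)\le\mathbf{1}\{\Delta_n>\epsilon\}+\PM(\Delta_n^*>\epsilon\mid\cC_n)\to0\as
\]
Almost surely, the last probability is eventually at most $\epsilon$, and then $\kappa_n\le\epsilon$. Taking $\epsilon=1/k$, $k\ge1$, shows that $\kappa_n\to0$ a.s., and Theorem \ref{thm:bound} yields $e_n\to0$ a.s.
\end{proof}

\begin{remark}
\label{rem:comparison}
(1) The proof in \citet{Kojevnikov:26} introduces the quantile function of $F_n'$, bounds $F_n'$ at its own quantiles, and runs two bracketing arguments at the levels $\alpha\pm\eta$ for a constant $\eta$. The cases $\alpha+\eta\ge1$ and $\alpha\le\eta$ are handled separately. The resulting bound is then made simultaneous in $\eta$, so that a random value can be substituted, with a further split at $\kappa_n=1/2$. None of these steps occurs above. Unlike a quantile, Lemma \ref{lemma:pvalue} makes sense at every level $u\ge0$, and it accepts a random level directly. The atoms enter only through the inequality $F'(T)\le F'(T-)+a$.

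(2) For trivial $\cC_n$ and $S_n=T_n$, Proposition 1 of \citet{Paul/Kuchibhotla:26}, with the comment following it, bounds the Kolmogorov distance between the law of $F_n^*(T_n)$ and the uniform law by $a_n+\eta+\PM(\Delta_n^*>\eta)$. Deducing a coverage bound from that statement takes three further steps. One has to condition on the shock. One has to control ties, because $\{F_n^*(T_n)<\alpha\}$ is the event $\{T_n<c_n^*(\alpha)\}$. Finally, one has to bring in the comparison, and the direct estimates give $3\Delta_n$ in place of $\Delta_n$, since the largest atom of $F_n$ is only bounded by $a_n+2\Delta_n$. The proof above needs no separate step for any of these, and no lower bound on $\PM(F_n(T_n)\le u\mid\cC_n)$.
\end{remark}

\begin{remark}
(1) Inequalities \eqref{eq:left} and \eqref{eq:right} give the same bound for every event $A$ such that $\{F_n^*(T_n)<\alpha\}\subset A\subset\{F_n^*(T_n-)\le\alpha\}$. The theorem therefore holds with a strict inequality in the coverage event, with the upper quantile, or with randomized tie-breaking.

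(2) Using any $\cC_n$-measurable $\eta\ge0$ in place of $\kappa_n$ in the proof gives $e_n\le a_n+\Delta_n+\eta+\PM(\Delta_n^*>\eta\mid\cC_n)$ a.s. For constant $\eta$, this recovers the coverage lemma in Section 3.2 of \citet{Kojevnikov:26}.
\end{remark}

\section{Sharpness}
\label{sec:sharpness}

\subsection{Necessity of the conditions}

Lemma \ref{lemma:pvalue} also gives a matching lower bound, so that the coverage error equals the largest atom up to the approximation errors.

\begin{proposition}
\label{prop:converse}
For each $n\ge1$, $|e_n-a_n|\le\Delta_n+2\kappa_n$ a.s. Consequently, the conclusion of Theorem \ref{thm:consistency} holds if and only if its assumptions hold for some sequence $\{S_n\}$.
\end{proposition}

\begin{proof}
Drop the index $n$. In view of Theorem \ref{thm:bound}, we need to show that $e\ge a-\Delta-2\kappa$ a.s. For rational $\alpha\in(0,1)$, define the $\cC$-measurable variable
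\[
	v_\alpha\eqdef\inf\{F'(q):q\in\Q,\ F'(q)\ge\alpha-\kappa\}\in[0,1].
\]
If $T>c^*(\alpha)$ and $\Delta^*\le\kappa$, then any rational $q\in(c^*(\alpha),T)$ satisfies $F'(q)\ge\alpha-\kappa$, so that $F(T-)\ge F(q)\ge v_\alpha-\Delta$. Lemma \ref{lemma:pvalue}, applied to $-T$ with $u=1-v_\alpha+\Delta$, and \eqref{eq:kyfan} give $\PM(T>c^*(\alpha)\mid\cC)\le1-v_\alpha+\Delta+\kappa$ a.s. Therefore, outside a single null set,
\begin{equation}
	\label{eq:lower}
	e\ge v_\alpha-\alpha-\Delta-\kappa\quad\text{for all rational }\alpha\in(0,1).
\end{equation}

Fix $\omega$ outside this set and $x\in\R$, and let $j\eqdef F'(x)-F'(x-)$. If $j>\kappa$, the interval $(F'(x-)+\kappa,1)$ is nonempty. For rational $\alpha$ in it, $F'(q)\ge\alpha-\kappa$ forces $q\ge x$, and so $v_\alpha\ge F'(x)$. Letting $\alpha\downarrow F'(x-)+\kappa$ in \eqref{eq:lower} yields $e\ge j-\Delta-2\kappa$, which is trivially true if $j\le\kappa$. Taking the supremum over $x$ proves the first assertion.

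Now suppose that the conclusion of Theorem \ref{thm:consistency} holds, and take $S_n=T_n$. Then $\Delta_n=0$ and $\Delta_n^*=\dK(F_n^*,F_n)\cto0$ a.s. As before, $\kappa_n\to0$ a.s., whence $a_n\le e_n+2\kappa_n\to0$ a.s.
\end{proof}

\subsection{A case of equality}

Within the setup of Section \ref{sec:setup}, the bound of Theorem \ref{thm:bound} is attained at every value of $(a_n,\Delta_n,\kappa_n)$ for which it is less than one.

\begin{example}
Take $s,\delta,k\ge0$ and $\alpha>0$ with $\alpha+s+\delta+2k<1$, and let $x_0\eqdef\alpha+k$. For $r\ge0$, let $g_r$ send $(x_0,x_0+r]$ to $x_0$ and leave all other points fixed. Let $U$ and $V$ be independent and uniform on $(0,1)$, let $\cC$ be trivial, and let $\cG\eqdef\sigma(U)$. Define
\[
	T\eqdef g_{s+\delta}(U),\qquad S\eqdef g_s(V),\qquad
	T^*\eqdef\begin{cases}2&\text{if }U>1-k\text{ or }V\le k,\\ S&\text{otherwise.}\end{cases}
\]
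Then $a=s$ and $\Delta=\delta$. On $\{U\le1-k\}$, we have $F^*(x)=\max\{F'(x)-k,0\}$ for $x<2$, so that $\Delta^*=k$ and $c^*(\alpha)=x_0$. On $\{U>1-k\}$, we have $\Delta^*=1$ and $c^*(\alpha)=2$. Hence, $\kappa=k$ and
\[
	\PM(T\le c^*(\alpha))=\PM(U\le x_0+s+\delta)+\PM(U>1-k)=\alpha+a+\Delta+2\kappa.
\]
\end{example}

\end{document}
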